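\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\rcu}{\mathrm{rcu}}
\newcommand{\Rcr}{R_{\mathrm{cr}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\cv}{\boldsymbol{c}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\zv}{\boldsymbol{z}}
\newcommand{\Xv}{\boldsymbol{X}}
\newcommand{\Yv}{\boldsymbol{Y}}
\newcommand{\Zv}{\boldsymbol{Z}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\Qsf}{\mathsf{Q}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Random-Coding Union Bound for Individual Codes: Removing the
Shulman--Feder Penalty at Fixed and Varying Rates}
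\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a criterion under which an individual code attains the
random-coding union bound. The Shulman--Feder bound charges a code for the
factor $\alpha$ by which its distance spectrum exceeds that of a random
code. We show that the charge disappears once the two-sided dual distance
exceeds a constant times $\log(n\alpha)$, even when $\alpha$ is exponential
in the block length $n$. The condition is sharp up to the constant. The
result holds for cosets of linear and nonlinear codes, on every discrete
memoryless channel having an output reachable from all inputs, uniformly
over rates above the critical rate. Such codes therefore attain the
random-coding exponent, its prefactor, and the second- and third-order
coding rates. In particular, a binary code with linear distance and dual
distance that comes within a small constant of list-decoding capacity
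achieves Shannon capacity exactly, with the optimal dispersion.
\end{abstract}

\section{Introduction}

We study the maximum-likelihood error probability $p_e$ of a given code,
with $M=e^{nR}$ codewords of length $n$, on a discrete memoryless channel
$W(y|x)$. For a code drawn at random, precise answers are available
\begin{enumerate}
\item at a fixed rate, through the error exponent and its prefactor
\cite{Gallager,AWrc};
\item at a fixed error probability, through the dispersion and the
third-order term \cite{Strassen,PPV,Thesis};
\item in the moderate deviations regime between them \cite{AWmd}.
\end{enumerate}
These achievability results can all be obtained from the random-coding
union (RCU) bound \cite{PPV},
\begin{multline}
\rcu(n,M)\triangleq\EE\big[\min\big\{1,\\
(M-1)\PP[W^n(\Yv|\Xv')\ge W^n(\Yv|\Xv)\,|\,\Xv,\Yv]\big\}\big].
\label{eq:rcu}
\end{multline}
Here $\Xv$ and $\Xv'$ are independent with law $Q^n$, and $\Yv$ is the
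output due to $\Xv$. Scarlett, Martinez and Guill\'en i F\`abregas
\cite{SMG} unified the three regimes by means of one single-letter
saddlepoint approximation.

The bound \eqref{eq:rcu} concerns an ensemble average, and does not say
which codes attain it. For a specific code, the standard tool is the
argument of Shulman and Feder \cite{SF}, extended in \cite{MB,BB}. If the
distance spectrum is at most $\alpha$ times that of a random code, it gives
\begin{equation}
p_e\le\rcu(n,\alpha M). \label{eq:SF}
\end{equation}
This penalty destroys the refined asymptotics. A polynomial $\alpha$ loses
the third-order term, $\alpha=e^{\sqrt n}$ loses the dispersion, and
$\alpha=e^{\epsilon n}$ loses the capacity. Spectra, however, are usually
known only to exponential order.

Theorem~\ref{thm:main} below shows that $\alpha$ may be replaced in
\eqref{eq:SF} by the number of dual codewords within distance
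$O(\log(n\alpha))$ of a constant word. When the zero word is the only one,
\begin{equation}
p_e\le(1+o(1))\,\rcu(n,M). \label{eq:goal}
\end{equation}
Thus a rough estimate of the spectrum, even one with a small error in the
exponent, implies the random-coding bound with its exact constant, and the
approximation of \cite{SMG} applies to the code itself.
Theorem~\ref{thm:list} reaches a corresponding conclusion from approximate
list decodability.

A large dual distance $d^\perp$ has long been known to make the spectrum
nearly binomial close to its center \cite{Sidelnikov,KL,ABL}; see
\cite{Bazzi} for cosets. The binomial bounds obtained in this way cover
weights within $O(\sqrt{nd^\perp})$ of the mean. Decoding errors are caused
by weights at a linear distance from the mean, whereas we allow $d^\perp$
to be as small as a multiple of $\log n$. Weight estimates were used to
prove reliability on symmetric channels in \cite{HSS,KYH}. The closest
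result to Theorem~\ref{thm:list} is that of Pernice, Sprumont and Wootters
\cite{PSW}: list-decodable linear codes with growing distance correct
random errors up to nearly the list-decoding radius. Under the additional
distance hypotheses, we go beyond that radius and obtain the higher-order
terms. Our proof uses Delsarte's positivity \cite{Delsarte}, and the
extension of the noise semigroup to complex times, a device familiar from
the work of Pisier \cite{Pisier}.

\section{Preliminary Definitions and Results}

Logarithms are natural, $\Qsf$ is the Gaussian tail function, and $H_2$ is
the binary entropy function. We allow real values of $M$ in \eqref{eq:rcu}.

\subsubsection{Channels and Codes}

The input alphabet is a finite abelian group $\Gc$ of order $q$, and $Q$ is
uniform. Any rational input distribution is reduced to this case by
repeating input letters \cite[Sec.~6.2]{Gallager}, which leaves
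\eqref{eq:rcu} unchanged. The output alphabet $\Yc$ is finite and has no
unreachable letters. We assume throughout that $I\triangleq I(X;Y)>0$, and
that for some $y_0$,
\begin{equation}
W(y_0|x)>0\quad\text{for all }x. \label{eq:A}
\end{equation}
For binary inputs, \eqref{eq:A} excludes only noiseless channels.

A code is any set $\Cc\subseteq\Gc^n$ of $M\ge2$ words. We let $p_e$ be the
error probability of the coset $\Cc+\boldsymbol u$, averaged over
$\boldsymbol u\in\Gc^n$, with ties counted as errors. Some coset does at
least this well. On binary-input symmetric channels and additive noise
channels, $p_e$ is the error probability of $\Cc$ itself.

\subsubsection{Spectrum and Dual Spectrum}

For a type class $\tau\subseteq\Gc^n$, let $MA_\tau$ be the number of
ordered pairs of distinct codewords whose difference lies in $\tau$. The
Shulman--Feder factor is
\begin{equation}
\alpha\triangleq\max_\tau\frac{A_\tau}{(M-1)|\tau|q^{-n}}\ge1.
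\label{eq:alpha}
\end{equation}
We write $\psi$ for a character of $\Gc$, and $\chi=(\chi_1,\dots,\chi_n)$
for a character of $\Gc^n$. The distance from $\chi$ to the constant word
$(\psi,\dots,\psi)$ is $j_\psi(\chi)\triangleq|\{i:\chi_i\ne\psi\}|$, and
$j(\chi)\triangleq\min_\psi j_\psi(\chi)$. For $d>0$, define
\begin{equation}
S(\chi)\triangleq\Big|\frac1M\sum_{\cv\in\Cc}\chi(\cv)\Big|^2,\qquad
B_d\triangleq\sum_{\chi:\,j(\chi)<d}S(\chi).
\end{equation}
For a linear code, $S$ is the indicator of the dual code, and $B_d$ counts
the dual words at distance less than $d$ from a constant word. The trivial
character gives $B_d\ge1$. The two-sided dual distance $d^\perp$ is the
largest $d\le n$ with $B_d=1$, or zero if there is none. For a binary
linear code, $d^\perp\ge d$ means that all nonzero dual weights lie in
$[d,n-d]$.

\subsubsection{Tilted Distributions}

For $\rho\in[0,1]$ and $s=\frac1{1+\rho}$, we define, on the support of $W$,
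\begin{align}
i_\rho(x,y)&\triangleq\log\frac{W(y|x)^s}{q^{-1}\sum_{x'}W(y|x')^s},\\
V_\rho(x,y)&\triangleq q^{-1}W(y|x)\,e^{E_0(\rho)-\rho i_\rho(x,y)}.
\label{eq:V}
\end{align}
Gallager's function $E_0$ normalizes $V_\rho$, and
$V_\rho(x|y)=q^{-1}e^{i_\rho(x,y)}$. For any joint distribution $V$, let
\begin{align}
J(V)&\triangleq\log q-H_V(X|Y),\\
\lambda_V(\psi)&\triangleq\sum_yV(y)\Big|\sum_xV(x|y)\psi(x)\Big|^2.
\end{align}
Then $J(V_\rho)=\EE_{V_\rho}[i_\rho]$ is continuous in $\rho$. It equals
$I$ at $\rho=0$, and the critical rate $\Rcr\in(0,I]$ at $\rho=1$. We fix
$v>0$ and $b\ge\log q$ such that, for all $\rho$ and $x$,
\begin{equation}
V_\rho(x,y_0)\ge2v,\qquad |i_\rho|\le b. \label{eq:vb}
\end{equation}
If $X,X'$ are conditionally i.i.d.\ given $Y$ under $V$, then
$\lambda_V(\psi)=\EE[\psi(X'-X)]$. For $V=V_\rho$, each value of $X'-X$ has
probability at least $v^2$, so
\begin{equation}
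\lambda_{V_\rho}(\psi)\le1-v^2\quad\text{for }\psi\ne1. \label{eq:gap}
\end{equation}

\subsubsection{Further Definitions}

Set $N\triangleq(n+1)^{q(|\Yc|+q)}$. Let $T,T'$ be joint types with the
same output marginal. Draw $\Yv$ uniformly with that type. Given $\Yv$,
draw $\Xv$ and $\Xv'$ independently and uniformly, subject to $(\Xv,\Yv)$
having type $T$ and $(\Xv',\Yv)$ having type $T'$. We denote the law of
$\Xv'-\Xv$ by $\nu_{T,T'}$. The fraction of $\Gc^n$ from which $\Xv$ is
drawn is denoted by $\pi(T)$, and satisfies \cite{CK}
\begin{equation}
N^{-1}e^{-nJ(T)}\le\pi(T)\le e^{-nJ(T)}. \label{eq:pi}
\end{equation}
For a complex function $g$ on $\Gc^n$ or $\Gc$, we write
$\|g\|_1=\sum_{\zv}|g(\zv)|$ and
$\hat g(\chi)=\sum_{\zv}g(\zv)\chi(\zv)$. A function of $\chi$ acts on $g$
by multiplying $\hat g$.

\section{Main Results}

\begin{thm}\label{thm:main}
There exist $K,c,\eta>0$, depending only on $W$ and $\Gc$, with the
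following property. For every $n\ge2$, every code of rate
$R\ge\Rcr-\eta$, and every $d$ with $K\log(n\alpha)\le d\le n$,
\begin{equation}
p_e\le(1+e^{-cd})\,\rcu(n,B_dM). \label{eq:main}
\end{equation}
In particular, if
\begin{equation}
d^\perp\ge K\log(n\alpha), \label{eq:H}
\end{equation}
then $p_e\le(1+e^{-cd^\perp})\,\rcu(n,M)$.
\end{thm}
\begin{IEEEproof}
See Section~\ref{sec:proof}.
\end{IEEEproof}

After enlarging $K$, we may assume that $e^{-cd}\le1/n$. Consider any
sequence of codes satisfying \eqref{eq:H}, with rates at least $\Rcr-\eta$.
If $(Q,W)$ is non-singular in the sense of \cite{AWrc,SMG}, the known
expansions of \eqref{eq:rcu} give the following:
\begin{itemize}
\item At fixed or varying rates, $p_e$ is at most $1+o(1)$ times the
saddlepoint approximation of \cite[Thm.~1]{SMG}.
\item If $R=J(V_\rho)\in(\Rcr,I)$ is fixed, then
\[
p_e=O\big(n^{-(1+\rho)/2}\big)\,e^{-n(E_0(\rho)-\rho R)}.
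\]
\item For fixed $\epsilon\in(0,1)$, there is a constant $K'$ such that, for
large $n$, we have $p_e\le\epsilon$ whenever
\[
\log M\le nI-\sqrt{nU}\,\Qsf^{-1}(\epsilon)+\tfrac12\log n-K'.
\]
Here $U$ is the variance of the information density
\cite[Sec.~3.4.5]{Thesis}.
\end{itemize}
On symmetric channels, no code improves on the second statement by more
than a constant factor \cite{AWsym}, or on the third by more than an
additive constant \cite{TT}.

For a linear code, the ordinary dual distance suffices for the last two
statements. If it is at least $2d$, then each constant word has at most one
dual word at distance less than $d$, so $B_d\le q$ in \eqref{eq:main}.

The hypothesis on the spectrum can also be replaced by a worst-case
decoding property.

\begin{thm}\label{thm:list}
Let $W$ be a binary-input symmetric channel with capacity
$C=\log2-H_2(p_C)$, where $0<p_C<\frac12$, and let $\delta>0$. There exist
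$\epsilon,c>0$ such that the following holds for all large $n$. Suppose
that a binary code has rate at least $C-\epsilon$, minimum distance at
least $\delta n$, and $d^\perp\ge\delta n$. Suppose also that every Hamming
ball of radius $(p_C-\epsilon)n$ contains at most $e^{\epsilon n}$
codewords. Then
\begin{equation}
p_e\le\rcu(n,M)+e^{-cn}.
\end{equation}
\end{thm}
\begin{IEEEproof}
See Section~\ref{sec:list}.
\end{IEEEproof}

Here $\epsilon$ does not tend to zero: the lists may be exponentially
large, and the radius falls short of $p_Cn$ by a linear amount.
Nevertheless, $p_e\to0$ as soon as $\log M\le nC-\omega(\sqrt n)$.

The results have the following limits. They do not cover channels violating
\eqref{eq:A} or rates well below $\Rcr$, and the constants are not
optimized for short block lengths. They also leave the estimation of
$\alpha$ for a particular algebraic family as a separate task.

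\subsection{An Example Showing Sharpness}

Theorem~\ref{thm:main} fails if $K$ is a sufficiently small constant. Take
a binary symmetric channel of capacity $C\in(0,\log2)$, and integers
$m=\omega(\sqrt n)$ with $m=o(n)$. By the Gilbert--Varshamov bound, there
is a linear code $\Cc_0$ of length $m$ and size at most $e^{mC/2}$ whose
dual has minimum distance $\Omega(m)$. Require the first $m$ coordinates to
lie in $\Cc_0$. Add uniformly random parity checks on all $n$ coordinates,
so that the design dimension is $\lfloor(nC-mC/4)/\log2\rfloor$.

A dual word that involves a random check is uniformly distributed. With
high probability, all such words are therefore at distance $\Omega(n)$ from
both constant words. The code then has the design dimension, and
$d^\perp=\Omega(m)$. Markov's inequality gives $\alpha\le2n^22^m$ with high
probability. Hence $d^\perp=\Omega(\log(n\alpha))$, and clearly
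$\rcu(n,M)\to0$.

On the other hand, revealing the first $m$ symbols to the decoder leaves a
code of length $n-m$ and size at least $\frac12e^{(n-m)C+mC/4}$. Since
$m=\omega(\sqrt n)$, the strong converse \cite[Sec.~5.8]{Gallager} gives
$p_e\to1$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The expected number of competing codewords is an average of the spectrum
against $\nu_{T,T'}$. We show that a low-pass filter changes $\nu_{T,T'}$
by an exponentially small amount in $\ell_1$, so that the factor $\alpha$
multiplies only this error. The filtered average is then evaluated using
the dual spectrum.

As in \cite{MB}, we allow a few exceptional differences; this is needed
only for Theorem~\ref{thm:list}. Let
\[
a(\zv)\triangleq\frac{q^n}{M^2}
\big|\{(\cv,\cv')\in\Cc^2:\cv'-\cv=\zv\}\big|=\sum_\chi S(\chi)\chi(\zv).
\]
Let $\Ec\ni\zero$ be a union of type classes. In this section, $\alpha\ge1$
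is any number such that
\begin{itemize}
\item[(i)] the mean of $a$ on each type class outside $\Ec$ is at most
$\alpha$;
\item[(ii)] $Mq^{-n}\sum_{\zv\in\Ec}a(\zv)\le\alpha$.
\end{itemize}
Both hold for $\Ec=\{\zero\}$ and the factor \eqref{eq:alpha}. Let $p_\Ec$
be the probability that some codeword differing from the transmitted one by
an element of $\Ec\setminus\{\zero\}$ is at least as likely. We prove,
under the conditions of the theorem, that
\begin{equation}
p_e\le p_\Ec+(1+e^{-cd})\,\rcu(n,B_dM). \label{eq:general}
\end{equation}

Define $\Ac(g)\triangleq\sum_{\zv\notin\Ec}a(\zv)g(\zv)$. If $g$ is
invariant under permutations of the coordinates, then (i) gives
\begin{equation}
|\Ac(g)|\le\alpha\|g\|_1. \label{eq:primal}
\end{equation}
Every function to which we apply $\Ac$ has this invariance. Fourier
inversion and (ii) give
\begin{equation}
\Ac(g)=\sum_\chi\big(S(\chi)-S_\Ec(\chi)\big)\hat g(\chi),\quad
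|S_\Ec|\le\frac\alpha M, \label{eq:dual}
\end{equation}
where $S_\Ec(\chi)=q^{-n}\sum_{\zv\in\Ec}a(\zv)\bar\chi(\zv)$.

All constants below depend only on $W$ and $\Gc$. Since $n\ge K\log2$, we
may assume that $n$ is large. We take $\eta\le\Rcr/2$, so that
$R\ge\Rcr/2$.

\subsection{A Low-Pass Approximation}

Let $K_0$ be the constant in \eqref{eq:letter} below, and put
$\sigma^2=4K_0n$. For $0<\delta\le\frac14$, define
\[
\Lambda_\delta(\chi)\triangleq\sum_\psi
\Qsf\Big(\frac{j_\psi(\chi)-\delta n}{\sigma}\Big),\quad
\xi_\delta\triangleq q\,e^{-\delta^2n/(12K_0)}.
\]
At most one $\psi$ has $j_\psi(\chi)<n/2$. Using
$\Qsf(x)\le e^{-x^2/2}$ for $x\ge0$, we obtain
$0\le\Lambda_\delta\le1+\xi_\delta$ and
\begin{equation}
\Lambda_\delta\ge\tfrac12\ \text{ if }j\le\delta n,\qquad
\Lambda_\delta\le\xi_\delta\ \text{ if }j\ge2\delta n. \label{eq:Lambda}
\end{equation}

\begin{lem}\label{lem:filter}
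Let $(X_i,X_i',Y_i)$, $i\le n$, be i.i.d.\ copies of $(X,X',Y)$, where $Y$
takes at most $|\Yc|+q$ values and $\PP[X=x,X'=x',Y=y_0]\ge v^2$ for all
$x,x'\in\Gc$. Let $\Fc$ be an event determined by the joint types of
$(\Xv,\Yv)$ and of $(\Xv',\Yv)$. Then $g(\zv)=\PP[\Xv'-\Xv=\zv,\,\Fc]$
satisfies
\[
\|g-\Lambda_\delta g\|_1\le N^2\xi_\delta.
\]
\end{lem}
\begin{IEEEproof}
\emph{Step 1: Reduction to products.} For functions $f,f'$ of unit
modulus, let
\begin{equation}
\phi(z)=\EE\big[f(X,Y)f'(X',Y)\mathbf 1\{X'-X=z\}\big]. \label{eq:phi}
\end{equation}
If the values of $f$ are independent and uniform on the unit circle, then
the mean of $\prod_if(x_i,y_i)\prod_{x,y}\bar f(x,y)^{nT(x,y)}$ is the
indicator that $(\xv,\yv)$ has type $T$. The same applies to $f'$. Thus,
when $\Fc$ specifies a single pair of types, $g$ is an average of functions
$\zeta\phi^{\otimes n}$ with $|\zeta|=1$. There are at most $N^2$ pairs, so
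it suffices to prove
\begin{equation}
\|\phi^{\otimes n}-\Lambda_\delta\phi^{\otimes n}\|_1\le\xi_\delta
\label{eq:product}
\end{equation}
for all fixed $f,f'$.

\emph{Step 2: The phase of $\phi$.} Let $\phi_0\ge v^2$ be the law of
$X'-X$. Write $\phi=\omega|\phi|$ with $|\omega|=1$, and let
$\Delta=1-\|\phi\|_1$. Then
\[
\EE\,|f(X,Y)f'(X',Y)-\omega(X'-X)|^2=2\Delta.
\]
It follows that $\|\phi-\omega\phi_0\|_1\le\sqrt{2\Delta}$, and that for
all $x,z$,
\[
|f(x,y_0)f'(x+z,y_0)-\omega(z)|\le\sqrt{2\Delta}/v.
\]
Applying this at $(0,z)$, $(z,z')$, $(0,z+z')$ and $(z,0)$ gives
\begin{equation}
|\omega(z)\omega(z')-\omega(0)\omega(z+z')|\le4\sqrt{2\Delta}/v.
\label{eq:mult}
\end{equation}
By Parseval's identity, some character $\psi_*$ has
$|\hat\omega(\psi_*)|\ge\sqrt q$. Multiply the difference in
\eqref{eq:mult} by $\psi_*(z')$ and sum over $z'$. This yields
\[
|\omega(z)-\omega(0)\bar\psi_*(z)|\le4\sqrt{2q\Delta}/v.
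\]
Hence $\varphi\triangleq\bar\omega(0)\psi_*\phi$ satisfies
$\|\varphi\|_1=1-\Delta$ and $\|\varphi-\phi_0\|_1\le K_1\sqrt\Delta$,
where $K_1$ depends only on $q$ and $v$.

\emph{Step 3: Complex noise has a second-order effect.} For $x>0$ and
complex $u,h$, we have
\begin{equation}
|u+h|\le|u|+\re h+\tfrac2x|h|\big(|u-x|+|h|\big). \label{eq:modulus}
\end{equation}
Indeed, write $u+h=\zeta|u+h|$ with $|\zeta|=1$. Then
$|u+h|\le|u|+\re(\bar\zeta h)$ and $x|\zeta-1|\le2|u+h-x|$.

Now let $h$ be a function on $\Gc$ with $\sum_zh(z)=0$. Summing
\eqref{eq:modulus} with $u=\varphi(z)$ and $x=\phi_0(z)$ gives
\begin{align}
\|\varphi+h\|_1
&\le1-\Delta+\tfrac2{v^2}\|h\|_1\big(K_1\sqrt\Delta+\|h\|_1\big)\nonumber\\
&\le1+K_2\|h\|_1^2, \label{eq:quad}
\end{align}
where the last step maximizes over $\Delta$.

Let $\Pi^\psi g=q^{-1}\hat g(\psi)\bar\psi$, so that
$\|\Pi^\psi g\|_1\le\|g\|_1$. For $w\in\mathbb C$, the operator
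$L_w^\psi=e^w\,\mathrm{Id}+(1-e^w)\Pi^\psi$ fixes the Fourier coefficient
at $\psi$ and multiplies the others by $e^w$. With
$\psi'=\psi\bar\psi_*$, we have
$\|L_w^\psi\phi\|_1=\|L_w^{\psi'}\varphi\|_1$. Moreover,
\begin{align*}
L_w^{\psi'}\varphi&=\varphi+(e^w-1)(\varphi-\Pi^{\psi'}\varphi),\\
e^{-w}L_w^{\psi'}\varphi&=\varphi+(e^{-w}-1)\Pi^{\psi'}\varphi.
\end{align*}
The term added to $\varphi$ sums to zero in the first line if $\psi'=1$,
and in the second line if $\psi'\ne1$. Its norm is at most
$2(e^{|w|}-1)$. Choose $K_0$ so that
$1+4K_2(e^x-1)^2\le e^{K_0x^2}$ for all $x\ge0$. Then \eqref{eq:quad}
gives, for every complex $w$,
\begin{equation}
\|L_w^\psi\phi\|_1\le
\exp\big(\mathbf 1\{\psi\ne\psi_*\}\re w+K_0|w|^2\big). \label{eq:letter}
\end{equation}

\emph{Step 4: Gaussian averaging.} Let $m_\psi=0$ if $\psi=\psi_*$, and
$m_\psi=n$ otherwise. The operator $(L_w^\psi)^{\otimes n}$ is the
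multiplier $e^{wj_\psi}$, so \eqref{eq:letter} implies
\begin{equation}
\|e^{w(j_\psi-m_\psi)}\phi^{\otimes n}\|_1\le e^{\sigma^2|w|^2/4}.
\label{eq:tensor}
\end{equation}
The $N(0,\sigma^2)$ density has the representation
\[
\gamma(x)=\frac1{2\pi}\int_{-\infty}^\infty e^{wx+\sigma^2w^2/2}\,du,
\qquad w=u_0+\mathrm iu,
\]
for every real $u_0$. Taking $u_0=2(t-m_\psi)/(3\sigma^2)$ and using
\eqref{eq:tensor}, we find that for every real $t$,
\begin{equation}
\|\gamma(j_\psi-t)\phi^{\otimes n}\|_1
\le\frac1{\sqrt\pi\,\sigma}\,e^{-(t-m_\psi)^2/(3\sigma^2)}. \label{eq:band}
\end{equation}
By the definition of $\Lambda_\delta$,
\[
1-\Lambda_\delta=\int_{\delta n}^\infty\!\gamma(j_{\psi_*}-t)\,dt
-\sum_{\psi\ne\psi_*}\int_{-\infty}^{\delta n}\!\gamma(j_\psi-t)\,dt.
\]
Each of these $q$ integrals runs over a half-line on which
$|t-m_\psi|\ge\delta n$. By \eqref{eq:band}, each contributes at most
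$e^{-\delta^2n^2/(3\sigma^2)}=\xi_\delta/q$. This proves
\eqref{eq:product}.
\end{IEEEproof}

\subsection{Estimates at Low Frequencies}

Fix $\delta_0\in(0,\frac14]$ so small that, for large $n$,
\begin{equation}
|\{\chi:j(\chi)<2\delta_0n\}|\le e^{n\Rcr/4}\le Me^{-n\Rcr/4}.
\label{eq:ball}
\end{equation}
Then fix $\theta\in(0,\frac12]$ with
$\theta(2+\log q)\le\delta_0^2/(24K_0)$.

\begin{lem}\label{lem:spectrum}
There exists $\delta_1\in(0,\delta_0]$ with the following property. Let
$V=V_\rho$ satisfy $J(V)\le R+\theta$, and put
$\lambda^+=(1-\theta)\lambda_V+\theta$. Then, for every $\psi$,
\begin{equation}
\sum_{\chi:\,j_\psi(\chi)\le\delta_1n}S(\chi)
\prod_{i=1}^n\lambda^+(\chi_i\bar\psi)\le12\alpha. \label{eq:spectrum}
\end{equation}
\end{lem}
\begin{IEEEproof}
Form $V^+$ from $V$ by replacing the output, with probability $\theta$, by
a new symbol that reveals the input. Then $\lambda_{V^+}=\lambda^+$ and
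$J(V^+)\le J(V)+\theta\log q$. Let $(X,Y)\sim V^+$, and let $X'$ be a
conditionally independent copy of $X$ given $Y$. This triple satisfies the
hypothesis of Lemma~\ref{lem:filter}. Define
\[
\Uc=\Big\{(\xv,\yv):\prod_{i}qV^+(x_i|y_i)\le e^{n(J(V^+)+\theta)}\Big\}.
\]
Let $\Fc$ be the event that $(\Xv,\Yv)$ and $(\Xv',\Yv)$ both lie in $\Uc$.
Hoeffding's inequality and \eqref{eq:vb} give
$\PP[\Fc^c]\le2e^{-n\theta^2/(2b^2)}$. Put
\[
g(\zv)=\PP[\Xv'-\Xv=\zv,\,\Fc]\prod_i\bar\psi(z_i).
\]
By conditional independence, $\hat g(\chi)$ is the mean of a squared
modulus, so $0\le\hat g\le1$. Furthermore, $\hat g(\chi)$ is within
$\PP[\Fc^c]$ of $\prod_i\lambda^+(\chi_i\bar\psi)$, and this product is at
least $\theta^{j_\psi(\chi)}$. For small enough $\delta_1$, therefore,
\begin{equation}
\hat g(\chi)\ge\frac12\prod_i\lambda^+(\chi_i\bar\psi)
\quad\text{if }j_\psi(\chi)\le\delta_1n. \label{eq:lower}
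\end{equation}

The definition of $\Uc$ gives
$\sum_\chi\hat g(\chi)=q^ng(\zero)\le Me^{n\theta(2+\log q)}$. Write
$\Lambda=\Lambda_{\delta_0}$. By \eqref{eq:Lambda}, \eqref{eq:ball} and the
choice of $\theta$,
\[
\frac1M\sum_\chi\Lambda\hat g
\le2e^{-n\Rcr/4}+\xi_{\delta_0}e^{n\theta(2+\log q)}\le1.
\]
The function $\Lambda$ is unchanged when $\chi$ is multiplied by a constant
word, so its action commutes with multiplication by
$\prod_i\bar\psi(z_i)$. Lemma~\ref{lem:filter} thus gives
$\|\Lambda g\|_1\le2$. From \eqref{eq:primal} and \eqref{eq:dual},
\[
\sum_\chi S\Lambda\hat g
\le|\Ac(\Lambda g)|+\frac\alpha M\sum_\chi\Lambda\hat g\le3\alpha.
\]
All terms on the left are non-negative. Keeping those with
$j_\psi\le\delta_1n$, and using \eqref{eq:Lambda} and \eqref{eq:lower}, we
obtain \eqref{eq:spectrum}.
\end{IEEEproof}

\begin{lem}\label{lem:coeff}
We have $\hat\nu_{T,T}\ge0$ and
$|\hat\nu_{T,T'}|\le\frac12(\hat\nu_{T,T}+\hat\nu_{T',T'})$. If
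$0<\beta\le\frac12$ and $j_\psi(\chi)\le\beta^2n$, then
\begin{equation}
\hat\nu_{T,T}(\chi)\le N^2\prod_{i:\,\chi_i\ne\psi}
\big(\lambda_T(\chi_i\bar\psi)+\beta\big). \label{eq:coeff}
\end{equation}
\end{lem}
\begin{IEEEproof}
The first two claims follow from
\[
\hat\nu_{T,T'}(\chi)
=\EE\Big[\EE[\chi(\Xv')|\Yv]\,\overline{\EE[\chi(\Xv)|\Yv]}\Big].
\]
Since $\sum_iz_i=0$ on the support of $\nu_{T,T}$, it suffices to prove
\eqref{eq:coeff} for $\psi=1$.

Draw i.i.d.\ triples from $T(y)T(x|y)T(x'|y)$. Both joint types equal $T$
with probability at least $N^{-2}$, and on this event $\Xv'-\Xv$ has law
$\nu_{T,T}$. The representation in Step~1 above, which needs no positivity
assumption, shows that
$\hat\nu_{T,T}(\chi)\le N^2\sup\prod_i|\hat\phi(\chi_i)|$. The supremum is
over the functions \eqref{eq:phi}.

For such a function, let $\Delta=1-|\hat\phi(1)|$. Then
$\EE|ff'-\zeta|^2=2\Delta$ for some constant $\zeta$ of unit modulus. Hence
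\begin{align*}
|\hat\phi(\chi_i)|&\le\lambda_T(\chi_i)+\sqrt{2\Delta}
\le\lambda_T(\chi_i)+\beta+\frac{\Delta}{2\beta}\\
&\le\big(\lambda_T(\chi_i)+\beta\big)e^{\Delta/(2\beta^2)}.
\end{align*}
We use this at the at most $\beta^2n$ coordinates with $\chi_i\ne1$, where
the exponential factors multiply to at most $e^{n\Delta/2}$. The other
coordinates contribute at most $(1-\Delta)^{n/2}\le e^{-n\Delta/2}$.
\end{IEEEproof}

\subsection{Counting the Competing Codewords}

\begin{lem}\label{lem:count}
There exist $r,\eta_0,c_1,K_3>0$ with the following property. Let
$V=V_\rho$ satisfy $J(V)\le R+\eta_0$. Let $T,T'$ have the same output
marginal and lie within $\ell_1$ distance $r$ of $V$. Then, for
$0<d\le n$,
\begin{equation}
\Ac(\nu_{T,T'})\le B_d\big(1+\alpha n^{K_3}e^{-c_1d}\big).
\label{eq:count}
\end{equation}
\end{lem}
\begin{IEEEproof}
Set
\[
\beta=\frac{\theta v^2}3,\qquad
\delta=\frac{\min\{\delta_1,\beta^2\}}2,\qquad
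\kappa=\frac{\delta^2}{24K_0},
\]
so that $\xi_\delta=qe^{-2\kappa n}$. Let
$\eta_0=\min\{\theta,\kappa/2\}$. By uniform continuity, we can choose
$r\le v$ so that $J(T)\le R+\kappa$ and $\lambda_T\le\lambda_V+\beta$, and
likewise for $T'$. Write $\nu=\nu_{T,T'}$.

Apply Lemma~\ref{lem:filter} to the law $T(y)T(x|y)T'(x'|y)$ and the event
that the two joint types are $T$ and $T'$. This event has probability at
least $N^{-2}$, so $\|\nu-\Lambda_\delta\nu\|_1\le N^4\xi_\delta$. By
\eqref{eq:primal} and \eqref{eq:dual},
\begin{equation}
\Ac(\nu)\le\alpha N^4\xi_\delta
+\sum_\chi\Big(S+\frac\alpha M\Big)\Lambda_\delta|\hat\nu|.
\label{eq:split}
\end{equation}
We divide the sum into four parts.

\emph{1) All terms with $j\ge2\delta n$.} By \eqref{eq:pi},
$\sum_\chi\hat\nu_{T,T}=1/\pi(T)\le NMe^{\kappa n}$. Since
$\hat\nu_{T,T}\ge0$, \eqref{eq:primal} and \eqref{eq:dual} give
\[
\sum_\chi\Big(S+\frac\alpha M\Big)\hat\nu_{T,T}
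\le\Ac(\nu_{T,T})+\frac{2\alpha}M\sum_\chi\hat\nu_{T,T}
\le3\alpha Ne^{\kappa n}.
\]
The same holds for $T'$. By Lemma~\ref{lem:coeff} and \eqref{eq:Lambda},
this part is at most $3q\alpha Ne^{-\kappa n}$.

\emph{2) The terms in $\alpha/M$ with $j<2\delta n$.} By \eqref{eq:ball},
these total at most $2\alpha e^{-n\Rcr/4}$.

\emph{3) The terms in $S$ with $d\le j<2\delta n$.} On every non-trivial
character, \eqref{eq:gap} gives $\lambda^+\ge\lambda_V+3\beta$, and hence
$\lambda_V+2\beta\le(1-\beta)\lambda^+$. If $j(\chi)=j_\psi(\chi)$,
Lemma~\ref{lem:coeff} therefore yields
\[
|\hat\nu(\chi)|\le N^2e^{-\beta d}\prod_i\lambda^+(\chi_i\bar\psi).
\]
Applying Lemma~\ref{lem:spectrum} for each $\psi$ bounds this part by
$24q\alpha N^2e^{-\beta d}$.

\emph{4) The terms in $S$ with $j<d$.} Since $|\hat\nu|\le1$, these total
at most $(1+\xi_\delta)B_d$.

Substituting into \eqref{eq:split}, and using $d\le n$ and $B_d\ge1$, we
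obtain \eqref{eq:count}.
\end{IEEEproof}

\subsection{Proof of \eqref{eq:general}}

Choose $r_1\in(0,r/2]$ and $0<\eta\le\min\{\eta_0,\Rcr/2\}$ such that
\begin{equation}
br_1+\eta\le r^2/16. \label{eq:r1}
\end{equation}
Let $P(T)$ be the probability that $(\Xv,\Yv)\sim Q^n\times W^n$ has type
$T$; only types with $P(T)>0$ are considered. Write $T'\succeq T$ if the
output marginals agree and $\EE_{T'}[\log W]\ge\EE_T[\log W]$. Then
\begin{equation}
\rcu(n,M)=\sum_TP(T)\min\Big\{1,(M-1)\sum_{T'\succeq T}\pi(T')\Big\}.
\label{eq:rcutypes}
\end{equation}

Because of the uniform shift, the channel input $\Xv$ is uniform and
independent of the message. Condition on $(\Xv,\Yv)$ having type $T$, and
consider the codewords whose difference from $\Xv$ lies outside $\Ec$. The
expected number of these that have joint type $T'$ with $\Yv$ is
\begin{multline*}
\frac M{q^n}\sum_{\zv\notin\Ec}a(\zv)\,
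\PP[(\Xv+\zv,\Yv)\text{ has type }T'\,|\,T]\\
=M\pi(T')\Ac(\nu_{T,T'}).
\end{multline*}
The union bound thus gives
\begin{equation}
p_e\le p_\Ec+\sum_TP(T)
\min\Big\{1,M\!\sum_{T'\succeq T}\!\pi(T')\Ac(\nu_{T,T'})\Big\}.
\label{eq:petypes}
\end{equation}

If $R>I+\eta$, then by \eqref{eq:pi} we have $(M-1)\pi(T)\ge1$ for all $T$
in a fixed neighborhood of $Q\times W$. Hence
$\rcu(n,M)\ge1-e^{-\Omega(n)}$, and \eqref{eq:general} follows from
$p_e\le1$.

Suppose now that $R\le I+\eta$. Take $\rho=1$ if $R\le\Rcr$. Otherwise take
$\rho=0$ if $R\ge I$, and a solution of $J(V_\rho)=R$ if $R<I$. Write
$V=V_\rho$, $i=i_\rho$ and $E=E_0(\rho)-\rho R$. In all cases,
$|J(V)-R|\le\eta$. Keep in \eqref{eq:rcutypes} one term with $T=T'$ within
$O(1/n)$ of $V$. This shows that
\begin{align}
\rcu(n,M)&\ge n^{-O(1)}e^{-n(E_0(\rho)-\rho J(V)+[J(V)-R]^+)}\nonumber\\
&=n^{-O(1)}e^{-nE}, \label{eq:rculower}
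\end{align}
uniformly in $R$.

Let $D'$ denote the divergence of $T'$ from $T(y)V(x|y)$. If $T'\succeq T$,
then $J(T')=D'+\EE_{T'}[i]\ge D'+\EE_T[i]$. With \eqref{eq:V} and
\eqref{eq:pi}, this gives
\begin{align}
P(T)&\le e^{-n(D(T\|V)+E_0(\rho)-\rho\EE_T[i])}, \label{eq:PT}\\
\pi(T')&\le e^{-n(D'+\EE_T[i])}. \label{eq:piT}
\end{align}
We split \eqref{eq:petypes} into three parts, using
$\Ac(\nu_{T,T'})\le\alpha$ in the first two.

\emph{1) $\|T-V\|_1>r_1$.} We use $\min\{1,\alpha x\}\le\alpha x^\rho$,
\eqref{eq:PT}--\eqref{eq:piT} and Pinsker's inequality. These types
contribute at most $\alpha N^2e^{-n(E+r_1^2/2)}$.

\emph{2) $\|T-V\|_1\le r_1$ and $\|T'-V\|_1>r$.} Here $T'$ is at distance
at least $r/2$ from $T(y)V(x|y)$, so $D'\ge r^2/8$. By \eqref{eq:r1},
$\EE_T[i]-R\ge-r^2/16$. Consequently,
\begin{align*}
P(T)M\pi(T')&\le e^{-n(E+(1-\rho)(\EE_T[i]-R)+D')}\\
&\le e^{-n(E+r^2/16)},
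\end{align*}
and these pairs contribute at most $\alpha N^2e^{-n(E+r^2/16)}$.

\emph{3) The remaining pairs.} Lemma~\ref{lem:count} applies to each of
them. By \eqref{eq:rcutypes}, they contribute at most
\[
\big(1+\alpha n^{K_3}e^{-c_1d}\big)\frac M{M-1}\,\rcu(n,B_dM).
\]

We add the three parts and use \eqref{eq:rculower}, $d\le n$ and
$M\ge e^{n\Rcr/2}$. For suitable constants $K_4\ge1$ and $c_2>0$,
\[
p_e\le p_\Ec+\big(1+\alpha n^{K_4}e^{-c_2d}\big)\,\rcu(n,B_dM).
\]
If $K\ge2K_4/c_2$, then $d\ge K\log(n\alpha)$ implies
$\alpha n^{K_4}\le e^{c_2d/2}$. This proves \eqref{eq:general}. Taking
$\Ec=\{\zero\}$, for which $p_\Ec=0$, proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:list}}\label{sec:list}

Take $\epsilon\le p_C/2$ and $p=p_C-\epsilon$. Let $\Ec$ consist of the
words of weight less than $pn$ or greater than $(1-p)n$. Every translate of
$\Ec$ lies in two balls of radius $pn$, and so contains at most
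$2e^{\epsilon n}$ codewords. The left-hand side of (ii) is therefore at
most $2e^{\epsilon n}$. The Bhattacharyya bound gives
$p_\Ec\le2e^{\epsilon n}Z^{\delta n}$, where
$Z=\sum_y\sqrt{W(y|0)W(y|1)}<1$.

We verify (i) by a standard covering argument. Fix $\cv\in\Cc$ and an
integer $k\in[pn,(1-p)n]$, and let $A_k(\cv)$ be the number of codewords at
distance $k$ from $\cv$. Put $p'=p-n^{-1/2}$. An i.i.d.\ Bernoulli$(k/n)$
vector can be written as $\Zv=\Zv_1+\Zv_2$, where $\Zv_1$ and $\Zv_2$ are
independent i.i.d.\ vectors and $\Zv_2$ is Bernoulli$(p')$. Consider the
event that $\cv+\Zv\in\Cc$ and that the weight of $\Zv_2$ is within
$\sqrt n$ of $np'$.

Given any value of $\Zv$ of weight $k$, the weight of $\Zv_2$ is a sum of
independent bits with total mean $np'$. By Chebyshev's inequality, the
event has probability at least $\frac34A_k(\cv)e^{-nH_2(k/n)}$. Given
$\Zv_1$, on the other hand, at most $e^{\epsilon n}$ values of $\Zv_2$
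realize the event, and each has probability $e^{-nH_2(p)+O(\sqrt n)}$.
Hence
\[
A_k(\cv)\le\binom nk e^{n(\epsilon-H_2(p))+O(\sqrt n)}.
\]
Since $R\ge\log2-H_2(p_C)-\epsilon$, conditions (i) and (ii) both hold for
large $n$ with
\[
\log\alpha=n\big(3\epsilon+H_2(p_C)-H_2(p_C-\epsilon)\big).
\]
Choose $\epsilon$ so small that $e^\epsilon Z^\delta<1$ and
$K\log\alpha\le\delta n/2$. For large $n$, we can then apply
\eqref{eq:general} with $d=\delta n$ and $B_d=1$. Both $p_\Ec$ and
$e^{-cd}$ are exponentially small in $n$, and the theorem follows.

\begin{thebibliography}{99}

\bibitem{Gallager}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}.
Wiley, 1968.

\bibitem{AWrc}
Y.~Altu\u{g} and A.~B. Wagner, ``Refinement of the random coding bound,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{Strassen}
V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons
Informationstheorie,'' in \emph{Trans. 3rd Prague Conf. Inf. Theory}, 1962.

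\bibitem{PPV}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the
finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.

\bibitem{Thesis}
Y.~Polyanskiy, ``Channel coding: Non-asymptotic fundamental limits,''
Ph.D. dissertation, Princeton University, 2010.

\bibitem{AWmd}
Y.~Altu\u{g} and A.~B. Wagner, ``Moderate deviations in channel coding,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{SMG}
J.~Scarlett, A.~Martinez, and A.~Guill\'en i F\`abregas, ``The saddlepoint
approximation: Unified random coding asymptotics for fixed and varying
rates,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014.

\bibitem{SF}
N.~Shulman and M.~Feder, ``Random coding techniques for nonrandom codes,''
\emph{IEEE Trans. Inf. Theory}, vol.~45, 1999.

\bibitem{MB}
G.~Miller and D.~Burshtein, ``Bounds on the maximum-likelihood decoding
error probability of low-density parity-check codes,'' \emph{IEEE Trans.
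Inf. Theory}, vol.~47, 2001.

\bibitem{BB}
A.~Bennatan and D.~Burshtein, ``On the application of LDPC codes to
arbitrary discrete-memoryless channels,'' \emph{IEEE Trans. Inf. Theory},
vol.~50, 2004.

\bibitem{Sidelnikov}
V.~M. Sidel'nikov, ``Weight spectrum of binary
Bose--Chaudhuri--Hocquenghem codes,'' \emph{Probl. Inf. Transm.}, vol.~7,
1971.

\bibitem{KL}
I.~Krasikov and S.~Litsyn, ``Estimates for the range of binomiality in
codes' spectra,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, 1997.

\bibitem{ABL}
A.~Ashikhmin, A.~Barg, and S.~Litsyn, ``Estimates of the distance
distribution of codes and designs,'' \emph{IEEE Trans. Inf. Theory},
vol.~47, 2001.

\bibitem{Bazzi}
L.~Bazzi, ``Weight distribution of cosets of small codes with good dual
properties,'' arXiv:1408.5681, 2014.

\bibitem{HSS}
J.~H\c{a}z{\l}a, A.~Samorodnitsky, and O.~Sberlo, ``On codes decoding a
constant fraction of errors on the BSC,'' in \emph{Proc. ACM STOC}, 2021.

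\bibitem{KYH}
D.~Kougang-Yombi and J.~H\c{a}z{\l}a, ``Weight distribution bounds to
relate minimum distance, list decoding, and symmetric channel
performance,'' arXiv:2604.02994, 2026.

\bibitem{PSW}
F.~Pernice, O.~Sprumont, and M.~Wootters, ``List-decoding capacity implies
capacity on the $q$-ary symmetric channel,'' in \emph{Proc. ACM STOC},
2025.

\bibitem{Delsarte}
P.~Delsarte, ``An algebraic approach to the association schemes of coding
theory,'' \emph{Philips Res. Rep. Suppl.}, no.~10, 1973.

\bibitem{Pisier}
G.~Pisier, ``Holomorphic semi-groups and the geometry of Banach spaces,''
\emph{Ann. of Math.}, vol.~115, 1982.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for
Discrete Memoryless Systems}, 2nd~ed. Cambridge Univ. Press, 2011.

\bibitem{AWsym}
Y.~Altu\u{g} and A.~B. Wagner, ``On exact asymptotics of the error
probability in channel coding: Symmetric channels,'' \emph{IEEE Trans. Inf.
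Theory}, vol.~67, 2021.

\bibitem{TT}
M.~Tomamichel and V.~Y.~F. Tan, ``A tight upper bound for the third-order
asymptotics for most discrete memoryless channels,'' \emph{IEEE Trans. Inf.
Theory}, vol.~59, 2013.

\end{thebibliography}

\end{document}
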